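# Finite group actions on conic symplectic resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a simple group $G$ of adjoint type and rank at least two act on an arbitrary conic symplectic singularity that has a symplectic resolution. For every finite $\Gamma\subset G$, we show that dividing the symplectic resolutions by $\Gamma$ gives all the $\mathbb Q$-factorial terminalizations of the quotient, with three kinds of exception. Each exception splits off a factor birational to the cotangent bundle of a projective space or a quadric. We also determine exactly which of these quotients have a symplectic resolution.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Symplectic reflections in connected groups. 4. Symplectic resolutions with a reflection. 5. Quotients with a symplectic resolution.

## 1. Introduction

Finite group quotients have been a basic source of symplectic singularities since Beauville [Bea] introduced the notion. For quotients of vector spaces, the search for symplectic resolutions [Ve, GK, Bel, BST] rests on Cohen's classification of symplectic reflection groups [Co]. Fixed loci of codimension two also govern quotients of non-linear varieties [Fu, BS, BGMM], but there they have been found one family of examples at a time. Most recently, Bellamy, Feigin and Shlykov [BFS] treated finite subgroups of $PGL_n$ acting on nilpotent orbit closures of type $\mathsf A$. Except for the minimal orbit, they identified the $\mathbb Q$-factorial terminalizations of the quotient with the quotients of the symplectic resolutions, and they asked about other types. In this paper we replace the orbit closure by an arbitrary conic symplectic singularity with a symplectic resolution.

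### Main result

Let $Y$ be a conic symplectic singularity. All group actions on $Y$ preserve the grading and the symplectic form, and all resolutions are projective. Call a finite subgroup $\Gamma$ of a connected group acting faithfully on $Y$ *small* if
$$(X\to Y)\longmapsto (X/\Gamma\to Y/\Gamma)$$
is a bijection from the $\mathbb Q$-factorial terminalizations of $Y$ to those of $Y/\Gamma$, up to isomorphism over the base. The Mori fans of $X$ and $X/\Gamma$ then agree.

**Theorem 1.1.** *Suppose that $Y$ has a symplectic resolution. Let $G$ be a simple group of adjoint type and rank at least two acting non-trivially on $Y$. Then every finite subgroup of $G$ is small, unless $Y\cong Y'\times Y_0$, where $G$ acts trivially on $Y_0$ and one of the following holds:*

* *(a) $G=PGL_n$ and $Y'=\overline{\mathcal O}_{\min}\subset\mathfrak{sl}_n$;*
* *(b) $G=SO_{2n+1}$ and $Y'=\overline{\mathcal O}_{(3,1^{2n-2})}\subset\mathfrak{so}_{2n+1}$;*
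* *(c) $G=SO_{2n+1}$ and $Y'$ is $G$-equivariantly birational to $T^*\mathbb P^{2n}$.*

*In each of these cases some cyclic subgroup of $G$ is not small.*

The product is one of graded Poisson varieties, and $Y_0$ may be a point. Thus, for $PGL_n$ with $n\ge3$, the exception found in [BFS] is the only one among all conic symplectic resolutions, up to a trivial factor. Outside types $\mathsf A$ and $\mathsf B$ there are no exceptions. The theorem applies to quiver varieties, Slodowy varieties and resolved affine Grassmannian slices, but uses no description of $Y$.

Case (c) contains the minimal orbit closure of $\mathfrak{sl}_{2n+1}$. It also contains the quotient of $\overline{\mathcal O}_{(3,1^{2n-1})}\subset\mathfrak{so}_{2n+2}$ by an orthogonal reflection.

Write $T[m]$ for the $m$-torsion of the diagonal torus of $PGL_n$, and $\Delta\cong(\mathbb Z/2)^{2n}$ for the group of diagonal sign matrices in $SO_{2n+1}$.

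**Theorem 1.2.** *Let $Y$ and $G$ be as in Theorem 1.1, and let $\Gamma\subset G$ be finite and non-trivial. Then $Y/\Gamma$ has a symplectic resolution if and only if, up to conjugacy, one of the following holds:*

1. *$Y$ is as in (a) and $\Gamma=T[m]$;*
2. *$Y$ is as in (b) and $\Gamma$ is generated by $\operatorname{diag}(1,-1,\dots,-1)$;*
3. *$Y$ is as in (b) or (c) and $\Gamma=\Delta$.*

*In particular, $Y/\Gamma$ never has a symplectic resolution when $\Gamma$ is non-abelian.*

Two steps of the proof hold more generally. Theorem 3.1 concerns a connected reductive group acting on any symplectic variety. It lists the possible images of a symplectic reflection in the simple factors of rank at least two, and shows that a non-trivial image forces the moment map to have very small rank. This gives a version of Theorem 1.1 for singularities with no symplectic resolution (Corollary 3.2). Theorem 5.1 extends the restriction on $\Gamma$ in Theorem 1.2 to connected reductive groups.

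The passage from the absence of reflections to the bijection above is due to [BFS]. Some of the reflections that we meet occur in the shared orbit pairs of Brylinski and Kostant [BK]. We do not treat factors of rank one or central reflections, and we do not list the varieties in (c) up to isomorphism.

## 2. Preliminaries

We work over $\mathbb C$. The symplectic form $\omega$ on $Y$ has weight $\ell>0$ for the contracting action of $\mathbb G_m$. Throughout, $H$ is a connected reductive group acting faithfully on $Y$, and $\Gamma\subset H$ is finite. The action of $H\times\mathbb G_m$ lifts to every $\mathbb Q$-factorial terminalization $\rho\colon X\to Y$ [BFS, §5].

A symplectic automorphism $\gamma$ of finite order is a *reflection at* a smooth point $x$ if it fixes $x$ and its fixed space in $T_x$ has codimension two. It is a *reflection* if it is a reflection at some point. We use *pseudo-reflection* for a linear map of finite order whose fixed space is a hyperplane.

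### 2.1. Quotients of terminalizations

**Criterion 2.1** ([BFS, §5])**.** *The group $\Gamma$ is small if and only if it contains no reflection of $X$. In that case pullback identifies the Mori fans of $X/\Gamma$ and $X$.*

*Proof.* We recall the argument. The variety $X/\Gamma$ is $\mathbb Q$-factorial and crepant over $Y/\Gamma$. A symplectic variety is terminal exactly when its singular locus has codimension at least four [Na1, Corollary 1]. So $X/\Gamma$ is terminal exactly when $\Gamma$ contains no reflection.

Suppose this holds. For any other terminalization $X'$, the quotient $X'/\Gamma$ is isomorphic to $X/\Gamma$ in codimension one, and so is a terminalization too. Since $H$ is connected, pullback identifies the rational Picard groups of $X'/\Gamma$ and $X'$, together with their nef and movable cones. The nef cones of the various $X'$ are the chambers of the movable cone [BCHM]. Hence the $X'/\Gamma$ are distinct and exhaust the terminalizations of $Y/\Gamma$. ∎

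We use the following results. Here $K\subset Sp(V)$ is a finite group.

* If a conic symplectic singularity has a symplectic resolution, then all its $\mathbb Q$-factorial terminalizations are smooth [Na2, Corollary 31].
* If the completion of $V/K$ at $0$ has a symplectic resolution, then so does $V/K$. In that case so does $(V/V^{K_v})/K_v$ for every $v\in V$ [Ka, Theorems 1.4 and 1.6].
* If $V/K$ has a symplectic resolution, then $K$ is generated by reflections [Ve].
* Let $W\subset GL_2$ be an irreducible complex reflection group such that $T^*\mathbb C^2/W$ has a symplectic resolution. Then $W$ is $\mathfrak S_3$, $G(k,1,2)$ or $G_4$ [Bel, Corollary 1.2]. Its degrees are therefore $(2,3)$, $(k,2k)$ or $(4,6)$.

**Lemma 2.2.** *Suppose that $X$ is smooth and $Y/\Gamma$ has a symplectic resolution. Then for each $x\in X$ the quotient $T_xX/\Gamma_x$ has a symplectic resolution, and $\Gamma_x$ is generated by reflections at $x$.*

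*Proof.* A $\mathbb Q$-factorial terminalization of $X/\Gamma$ is also one of $Y/\Gamma$, so it is smooth. Complete at the image of $x$ and apply the results above. ∎

### 2.2. Moment maps

Let $\mathfrak g$ be a simple ideal of $\operatorname{Lie}H$ of rank at least two. Let $G'\subset H$ be the corresponding connected normal subgroup, and let $G$ be the adjoint group, which is a quotient of $H$. Recall that $\mathfrak g$ has no subalgebra of codimension one and no non-trivial representation of dimension two.

If $H$ acts on a smooth symplectic variety $M$, there is a unique equivariant moment map $\mu\colon M\to\mathfrak g^*\cong\mathfrak g$. It satisfies $\langle d\mu_x(\eta),a\rangle=\omega(ax,\eta)$, and hence
$$\operatorname{im}d\mu_x=\mathfrak g_x^\perp,\qquad \omega(ax,bx)=\langle\mu(x),[a,b]\rangle. \tag{2.1}$$
By normality $\mu$ is also defined on $Y$ and on $X$, where it has weight $\ell$.

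**Lemma 2.3.** *If $\mu(M)$ lies in a closed cone $\Sigma$ and $\mu(x)=0$, then $\mathfrak g_x^\perp\subset\Sigma$. If $\mathfrak g$ is not simply laced and some $\mathfrak g_x$ is a proper parabolic subalgebra, then $\mu(M)\not\subset\overline{\mathcal O}_{\min}$.*

*Proof.* The first claim follows from (2.1). In the second, $\mu(x)=0$ by equivariance. The nilradical $\mathfrak g_x^\perp$ contains a root vector for the highest short root, and this vector is not in $\overline{\mathcal O}_{\min}$. ∎

**Lemma 2.4.** *If $H=G$, then no element of $G$ is a reflection at a $G$-fixed point of $M$.*

*Proof.* Every self-dual irreducible representation of an adjoint group is orthogonal. So the tangent space at a fixed point has the form $U\oplus U^*$. A reflection would act on $U$ as a pseudo-reflection, but $G$ acts on $U$ with determinant one. ∎

## 3. Symplectic reflections in connected groups

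In this section no resolution and no grading are needed.

**Theorem 3.1.** *Let $H$ act faithfully on a smooth connected symplectic variety $M$. Let $\gamma\in H$ have finite order, and let $F$ be a component of $M^\gamma$ of codimension two. Suppose that the image $s$ of $\gamma$ in $G$ is non-trivial. Then, up to conjugacy, $(G,s)$ appears in the following table. Moreover, $G'F$ is dense in $M$ and $\mu(M)\subset\Sigma$.*

| Row | $G$ | $s$ | $\Sigma$ |
|---|---|---|---|
| 1 | $PGL_n$, $n\ge3$ | $\operatorname{diag}(\zeta,1,\dots,1)$ | $\{\xi:\operatorname{rk}(\xi-c)\le1\text{ for some }c\in\mathbb C\}$ |
| 2 | $SO_{2n+1}$, $n\ge2$ | $\operatorname{diag}(1,-1,\dots,-1)$ | $\{\xi:\operatorname{rk}\xi\le2\}$ |
| 3 | $PSp_{2n}$, $n\ge2$ | $\operatorname{diag}(\zeta,\zeta^{-1},1,\dots,1)$, with $\zeta\neq-1$ if $n=2$ | $\overline{\mathcal O}_{\min}$ |
| 4 | $G_2$ | of order $3$, with centralizer $SL_3$ | $\overline{\mathcal O}_{\min}$ |

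The element omitted from row 3 is that of row 2 under $PSp_4\cong SO_5$. Applying the theorem to the smooth locus of a terminalization, and using Criterion 2.1, we obtain:

**Corollary 3.2.** *Let an adjoint simple group $G$ of rank at least two act non-trivially on any conic symplectic singularity $Y$. If $G$ has type $\mathsf D_n$ $(n\geq4)$, $\mathsf E_n$ or $\mathsf F_4$, then every finite subgroup is small. The same holds in the remaining types unless $\mu(Y)$ lies in one of the cones $\Sigma$.*

We first isolate the Lie theory. Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$, where $\mathfrak k=\mathfrak g^s$ and $\mathfrak m$ is the sum of the other eigenspaces of $s$. The subspace $\mathfrak m$ generates a non-zero ideal as a Lie algebra, hence all of $\mathfrak g$. So every non-zero $\xi\in\mathfrak k$ acts non-trivially on $\mathfrak m$. Put
$$C=\{\xi\in\mathfrak k:\operatorname{rk}(\operatorname{ad}\xi|_{\mathfrak m})\le2\}.$$

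**Proposition 3.3.** *If $C\neq\{0\}$, then $(G,s)$ appears in the table and $C\subset\Sigma$.*

*Proof.* Choose a maximal torus containing $s$, and call a root $\alpha$ *moving* if $\alpha(s)\ne1$. By Borel's fixed point theorem, $C$ contains a line stable under a Borel subalgebra of $\mathfrak k$. This line is not central in $\mathfrak k$: at least four roots are non-zero on a non-zero central element, and all such roots are moving. Hence $C$ contains a root vector $e_\beta$, with $\beta$ not moving.

If $\alpha$ is moving and $\langle\alpha,\beta^\vee\rangle=k>0$, then $k\beta-\alpha$ is a different root with the same two properties. So each non-trivial irreducible module for the $\mathfrak{sl}_2$ of $\beta$ has even multiplicity in $\mathfrak m$. Since $e_\beta$ has rank one or two on $\mathfrak m$, we conclude:

$(*)$ *Exactly two moving roots pair positively with $\beta^\vee$. They have the form $\alpha$ and $\beta-\alpha$, with $\langle\alpha,\beta^\vee\rangle=1$.*

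We use standard coordinates on the root systems. In the classical types, $t_i$ is the value of $e_i$ on a matrix representing $s$.

*Types $\mathsf D_n$ $(n\ge4)$, $\mathsf E_n$, $\mathsf F_4$.* If $\alpha$ and $\beta$ have equal length, they lie in a set of roots forming a system of type $\mathsf D_4$. There we may take $\beta=e_1+e_2$ and $\alpha=e_1+e_3$, so that
$$\alpha=(e_2+e_3)+(e_1+e_4)-(e_2+e_4).$$
Otherwise the type is $\mathsf F_4$, and we may take $\beta=e_1+e_2$ and
$$\alpha=e_1=(e_1+e_3)-\tfrac12(1,1,1,1)+\tfrac12(1,1,-1,1).$$
In both cases $(*)$ shows that none of the three roots on the right is moving. This contradicts the choice of $\alpha$.

*Type $\mathsf G_2$.* If $\beta$ were short, $\alpha+\beta$ would be a third root as in $(*)$. So we may take $\beta=2a+3b$, with $a$ and $b$ the long and short simple roots. The roots $a+b$ and $a+2b$ span the root lattice, so they must be the moving pair. Then $a(s)=b(s)^3=1$, which is row 4.

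*Type $\mathsf A$.* Take $\beta=e_1-e_2$. Each $j$ with $t_j\ne t_1$ contributes two roots to $(*)$. So there is exactly one such $j$, which is row 1.

*Type $\mathsf C_n$, $n\ge2$.* Take $\beta=2e_1$ or $\beta=e_1-e_2$. In either case $2e_1$ is not moving, so we may assume $t_1=1$. Each $t_j\neq1$ contributes two roots in the first case and four in the second. So $\beta=2e_1$ and exactly one $t_j$ differs from $1$. This is row 3, or row 2 for $SO_5$.

*Type $\mathsf B_n$, $n\ge3$.* Pairings with the coroot of a short root are even, so we may take $\beta=e_1-e_2$. If $t_1=1$, each $t_j\ne1$ contributes four roots, which is impossible. So the moving pair is $e_1,-e_2$. Then $t_1t_j^{\pm1}=1$ for $j\ge3$, which forces every $t_i$ to equal $-1$. This is row 2.

It remains to describe $C$. In row 1, write $\xi=(A,c)$ with $A\in\mathfrak{gl}_{n-1}$. Its rank on $\mathfrak m$ is $2\operatorname{rk}(A-c)$. In row 2, $\mathfrak m$ is the standard module of $\mathfrak k=\mathfrak{so}_{2n}$. In row 4, it is the sum of the standard module of $\mathfrak{sl}_3$ and its dual. In these cases $C\subset\Sigma$ follows at once.

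In row 3, write $\xi=(A,B)\in\mathfrak{sp}_{2n-2}\oplus\mathfrak{sl}_2$. The module $\mathfrak m$ contains $\mathbb C^{2n-2}\otimes\mathbb C^2$. If $B\ne0$, choose $e$ with $e$ and $Be$ independent. Then $\xi$ is injective on $\mathbb C^{2n-2}\otimes e$, so its rank exceeds two when $n\ge3$. When $n=2$, $B$ also acts non-trivially on two moving long root spaces, and the rank again exceeds two. Hence $B=0$ and $\operatorname{rk}A\le1$. ∎

*Proof of Theorem 3.1.* For $x\in F$ write $T_xM=T_xF\oplus N_x$, with $N_x$ a $\gamma$-stable symplectic plane. Then $\mu(x)\in\mathfrak k$, $\mathfrak kx\subset T_xF$ and $\mathfrak mx\subset N_x$. By (2.1), the form $\langle\mu(x),[\,\cdot\,,\cdot\,]\rangle$ on $\mathfrak m$ is pulled back from $N_x$. Therefore $\mu(F)\subset C$.

Suppose that $\mu(F)=0$. Then $\mathfrak kx$ is orthogonal to $T_xF$, and so vanishes. Also $\mathfrak mx$ is isotropic in $N_x$. Thus $\dim\mathfrak gx\le1$, and $G'$ fixes $F$ pointwise. It then acts trivially on $T_xF$ and on the plane $N_x$. Being reductive, it acts trivially on $M$, a contradiction.

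So $\mu(x)\ne0$ for some $x\in F$, and Proposition 3.3 applies. The form on $\mathfrak m$ is non-zero at this point, so $\mathfrak mx=N_x$. Hence $G'F$ is dense, and $\mu(M)\subset\overline{G\cdot C}\subset\Sigma$. ∎

**Remark 3.4.** Every row occurs. In each of them there is a long root vector $e_\beta\in C$, and $s$ is a reflection of $\mathcal O_{\min}$ at $e_\beta$. In particular, Theorem 1.1 needs the assumption that $Y$ has a symplectic resolution.

## 4. Symplectic resolutions with a reflection

In this section we prove Theorem 1.1. Thus $H=G$, and $\rho\colon X\to Y$ is a symplectic resolution. The central fibre $\Lambda=\rho^{-1}(0)$ is projective, and $\mu$ vanishes on it. Every $x\in X$ has a limit $x_0=\lim_{t\to0}t\cdot x$ in $\Lambda$.

### 4.1. Nilpotence and splitting

For a non-trivial cocharacter $\nu$ of $G$, put $h=d\nu(1)$. Let $U^\pm$ be the unipotent subgroups whose Lie algebras $\mathfrak n^\pm$ are the sums of the positive and negative weight spaces of $\nu$.

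**Lemma 4.1.** *Let $E\subset X$ be closed, irreducible and stable under $\nu$ and $\mathbb G_m$, with $\mu(E)\subset\mathbb Ch$. If $U^+$ fixes every point of $E\cap\mu^{-1}(0)$, then $\mu(E)=0$.*

*Proof.* Embed $Y$ in a $G\times\mathbb G_m$-module $V=\bigoplus V_k$, where $\nu$ has weight $k$ on $V_k$. Every vector fixed by $U^+$ lies in $V_{\ge0}$. Grade $A=\mathbb C[\rho(E)]$ by giving the coordinates on $V_k$ the $\nu$-degree $k$. The function $m=\langle\mu,h\rangle$ has $\nu$-degree zero.

By hypothesis, the coordinates of negative $\nu$-degree are nilpotent in $A/mA$. So the $\nu$-degrees in $A/mA$ are bounded below. Since $m$ has positive $\mathbb G_m$-weight, $A$ is spanned by powers of $m$ times homogeneous lifts of elements of $A/mA$. The $\nu$-degrees in $A$ are therefore bounded below too. As $A$ is a domain, they are non-negative.

Thus $\rho(E)\subset V_{\geq0}$. By properness, $x'=\lim_{t\to0}\nu(t)x$ exists for every $x\in E$, and $m(x)=m(x')$. Now $dm$ vanishes along $X^\nu$, so $m$ is constant on each component of $X^\nu$. These components are $\mathbb G_m$-stable, so the constants are zero. ∎

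We apply the lemma with the following choices.

* For $G=PGL_n$, let $\nu(t)=\operatorname{diag}(t,1,\dots,1)$ and $L=SL_{n-1}$.
* For $G=SO_{2n+1}$, let $\nu$ be an isomorphism onto the standard $SO_2$, and let $L=SO_{2n-1}$.

In both cases $\mathfrak g^L=\mathbb Ch$, so $\mu(X^L)\subset\mathbb Ch$. The non-nilpotent elements of the cone $\Sigma$ of row 1 or 2 form the open subset $G\cdot\mathbb C^\times h$. If $\mu(X)\subset\Sigma$, then
$$\mu(x)\in\mathbb C^\times h\ \Longrightarrow\ x\in X^L. \tag{4.1}$$
Indeed, (2.1) gives $\mathfrak g_x^\perp\subset[\mathfrak g,h]+\mathbb Ch=(\operatorname{Lie}L)^\perp$.

**Lemma 4.2.** *Let $\mathcal O$ be the orbit in (a) or (b) of Theorem 1.1, and let $e\in\mathcal O$. Suppose that $\mu(X)$ has closure $\overline{\mathcal O}$. Then $G_e^\circ$ acts trivially on $X_e=\mu^{-1}(e)$. If all of $G_e$ acts trivially, then $Y\cong\overline{\mathcal O}\times Y_0$, where $G$ acts trivially on $Y_0$ and $X_e\to Y_0$ is a symplectic resolution.*

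*Proof.* For $x\in X_e$, (2.1) gives $\mathfrak g_x^\perp\subset T_e\mathcal O=\mathfrak g_e^\perp$. This proves the first claim. If $G_e$ acts trivially, the preimage of $\mathcal O$ in $X$ is $\mathcal O\times X_e$. Its preimage in $Y$ is $\mathcal O\times Y_0$, where $Y_0=\rho(X_e)$.

We show that the complement of $\mathcal O\times Y_0$ in $Y$ contains no prime divisor $D$. Let $y$ be a general point of such a divisor, and put $\xi=\mu(y)$. Near $y$, the map $\mu$ sends $D$ into $G\xi$. So $\mathfrak g_\xi y$ is symplectically orthogonal to $T_yD$, and has dimension at most one. A connected semisimple group has no one-dimensional orbit on an affine variety. Hence every connected semisimple subgroup $S\subset G_\xi$ fixes $y$.

The variety $\overline{\mathcal O}$ is resolved by $T^*Z$, where $Z$ is $\mathbb P^{n-1}$ in (a) and the quadric of isotropic lines in (b). The equivariant rational map $Y\dashrightarrow T^*Z$ is defined at $y$. So $S$ has a fixed point in the fibre of $T^*Z$ over $\xi$. If $\xi=0$, this is false for $S=G$. Otherwise we are in case (b), the image of $\xi$ is an isotropic plane $\Pi$, and the fibre is $\mathbb P(\Pi)$. Then it is false for a subgroup $S\cong SL(\Pi)$ of $G_\xi$.

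Since $\overline{\mathcal O}$ is normal [KP], we obtain $\mathbb C[Y]=\mathbb C[\overline{\mathcal O}]\otimes\mathbb C[Y_0]$. The second factor is $\mathbb C[Y]^G$, so it is graded and Poisson commutes with the first. ∎

### 4.2. Types $\mathsf A$, $\mathsf C$ and $\mathsf G_2$

**Proposition 4.3.** *If $\mu(X)$ lies in the cone $\Sigma$ of row 1, 3 or 4, then we are in case (a) of Theorem 1.1.*

*Proof.* First, $G$ has no fixed point $x\in X$. At such a point, the quadratic term of $\mu$ is the moment map $\mu_V$ of $V=T_xX$, so $\mu_V(V)\subset\Sigma$. A non-trivial representation of an adjoint group has a root $\alpha$ among its weights. Choose $v\in V_\alpha$ and $v'\in V_{-\alpha}$ with $\omega(v,v')\ne0$. Since $2\alpha$ is not a root, $\mu_V(v+v')$ is a non-zero multiple of $\alpha^\vee$. But $\Sigma$ contains no coroot.

A closed orbit in $\Lambda$ therefore has a proper parabolic stabilizer, and Lemma 2.3 excludes rows 3 and 4. So $G=PGL_n$.

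Suppose that $\mu(x)\in\mathbb C^\times h$ for some $x$. By (4.1), $x$ lies on a component $E$ of $X^L$. For $y\in E\cap\mu^{-1}(0)$, Lemma 2.3 gives
$$\mathfrak g_y^\perp\subset\Sigma\cap(\mathfrak n^-\oplus\mathbb Ch\oplus\mathfrak n^+)=(\mathbb Ch\oplus\mathfrak n^+)\cup(\mathbb Ch\oplus\mathfrak n^-).$$
The equality holds because a matrix with a scalar diagonal block of size $n-1\ge2$ and both off-diagonal blocks non-zero has rank at least two. Hence $y$ is fixed by $U^+$ or by $U^-$. It is not fixed by both, since they generate $G$.

The set $E\cap\mu^{-1}(0)$ is connected. Indeed, $\mathbb C[E]$ is a positively graded domain, finite over $\mathbb C[Y]$, so $E\cap\Lambda$ is connected by Stein factorization. Every point of $E\cap\mu^{-1}(0)$ flows into $E\cap\Lambda$. Replacing $\nu$ by $\nu^{-1}$ if necessary, we may therefore apply Lemma 4.1. It gives $\mu(x)=0$, a contradiction.

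Thus $\mu(X)$ consists of nilpotent elements, and its closure is $\overline{\mathcal O}_{\min}$. Centralizers of nilpotent elements in $PGL_n$ are connected, so Lemma 4.2 finishes the proof. ∎

### 4.3. Type $\mathsf B$

Let $G=SO_N$ with $N=2n+1\ge5$. Let $Q\subset\mathbb P^{N-1}$ be the quadric of isotropic lines, and let $\Omega$ be its complement. For $[u]\in\Omega$, let $r_u$ be the orthogonal reflection in $u^\perp$, and put $s_u=-r_u\in G$.

Throughout this subsection we assume that the $s_u$ are reflections of $X$. Identify $\mathfrak g$ with $\Lambda^2\mathbb C^N$. By Theorem 3.1, $\mu$ takes decomposable values. We write $\Pi_\xi$ for the plane of a non-zero decomposable element $\xi$.

**Lemma 4.4.** *Let $x\in X$.*

1. *If $\mu(x)\ne0$, then $s_u$ is a reflection at $x$ for every non-isotropic $u\perp\Pi_{\mu(x)}$.*
2. *If $\mu(x)=0$, then $x$ is not $G$-fixed, and there is a unique line $[v_x]$ with $v_x\wedge\mathfrak g_x^\perp=0$. The element $s_u$ is a reflection at $x$ for every non-isotropic $u\perp v_x$.*

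*Proof.* Let $I\subset X\times\Omega$ be the closed set of pairs $(x,[u])$ such that $s_u$ is a reflection at $x$. It has pure dimension $\dim X+N-3$, and it dominates $X$ by Theorem 3.1. If $(x,[u])\in I$, then $\mu(x)\in\Lambda^2u^\perp$. So the fibre over a general $x$ is a closed subset of dimension $N-3$ in $\mathbb P(\Pi_{\mu(x)}^\perp)\cap\Omega$, and is therefore all of it.

Now let $x$ be arbitrary. Call $\xi\neq0$ a *limit at $x$* if $[\mu(x_i)]\to[\xi]$ for some sequence of general points $x_i\to x$. Since $I$ is closed, $s_u$ is a reflection at $x$ whenever $u$ is non-isotropic and orthogonal to the plane of a limit at $x$. This proves (1).

Limits exist at every point, and $\Pi_\xi^\perp$ is not totally isotropic because $N-2>n$. So Lemma 2.4 shows that $x$ is not $G$-fixed, and $\dim\mathfrak g_x^\perp\ge2$.

If $\mu(x)=0$, every non-zero element of $\mathfrak g_x^\perp=\operatorname{im}d\mu_x$ is a limit at $x$. A linear space of decomposable elements either lies in some $v\wedge\mathbb C^N$ or equals $\Lambda^2U$ with $\dim U=3$. In the second case every $u$ is orthogonal to a plane in $U$. Then all the $s_u$ fix $x$, which is impossible since they generate $G$.

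Hence $\mathfrak g_x^\perp=v\wedge U$ with $v\in U$ and $\dim U\ge3$, and $[v]$ is unique. If $u\perp v$, then $U\cap u^\perp$ contains a plane through $v$. This proves (2). ∎

**Lemma 4.5.** *The formula $\Phi(x)=[v_{x_0}]$ defines a $G$-equivariant, $\mathbb G_m$-invariant morphism $\Phi\colon X\to\mathbb P^{N-1}$. It satisfies $\Phi(x)\wedge\mu(x)=0$, and $\Phi(x)=[v_x]$ when $\mu(x)=0$. If $\Phi(x)\in Q$, then $\mu(x)$ is nilpotent.*

*Proof.* The map $x\mapsto[v_x]$ on $\mu^{-1}(0)$ has a Zariski closed graph, given by $v\wedge d\mu_x=0$. So it is continuous in the classical topology. It is $G$-equivariant and $\mathbb G_m$-invariant, and hence constant on closures of $\mathbb G_m$-orbits. In particular it agrees with $\Phi$.

Embed $X$ equivariantly in $Y\times\mathbb P^k$, and let $x_i\to x$. Along a subsequence, the closures of the sets $\{t\cdot x_i:0<|t|\le1\}$ converge to a broken orbit. This consists of the corresponding set for $x$ and a connected chain of orbit closures in $\Lambda$ joining $x_0$ to $\lim_i(x_i)_0$. The line $[v]$ is constant along the chain, so $\Phi$ is continuous. Its graph is constructible by the Białynicki-Birula decomposition. Since $X$ is normal, $\Phi$ is a morphism.

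If $\mu(x)\ne0$, the line $\Phi(x)$ is preserved by $s_u$ for every non-isotropic $u\perp\Pi_{\mu(x)}$. It is therefore orthogonal to a general such $u$, and so lies in $\Pi_{\mu(x)}$.

Finally, suppose that $\Phi(x)=[v]\in Q$ and $\mu(x)$ is not nilpotent. We may assume $\mu(x)\in\mathbb C^\times h$. Then $v$ is an isotropic vector of $\Pi_h$, and we may assume $\nu(t)v=tv$. By (4.1), $x$ lies on an irreducible component $E$ of $X^L\cap\Phi^{-1}[v]$.

Every point of $E\cap\mu^{-1}(0)$ is fixed by the $s_u$ with $u\perp v$. The products $s_us_{u+cv}$, for $c\in\mathbb C$, generate $U^+$. So Lemma 4.1 gives $\mu(x)=0$, a contradiction. ∎

**Proposition 4.6.** *If $\Phi(X)\subset Q$, then we are in case (b) of Theorem 1.1.*

*Proof.* By Lemma 4.5, $\mu(X)$ lies in the set $\overline{\mathcal O}_{(3,1^{N-3})}$ of nilpotent elements of rank at most two. There are no $G$-fixed points, so Lemma 2.3, applied to a closed orbit in $\Lambda$, shows that $\mu(X)$ contains an element $e$ of the open orbit.

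The reductive part of $G_e$ is $S(O_1\times O_{N-3})$. Its non-identity component contains $s_u$ for non-isotropic $u$ in the summand $\mathbb C^{N-3}$. By Lemma 4.4(1), $s_u$ acts trivially on $X_e$. Now apply Lemma 4.2. ∎

**Proposition 4.7.** *If $X^\circ=\Phi^{-1}(\Omega)$ is non-empty, then $X^\circ\cong T^*\Omega\times X_0$ with $G$ acting trivially on $X_0$, and we are in case (c) of Theorem 1.1.*

*Proof.* *Step 1: the open part.* Identify $T^*\Omega$ with $\{([v],\xi):v\wedge\xi=0\}$, and put $\Psi=(\Phi,\mu)\colon X^\circ\to T^*\Omega$. The open set $X^\circ$ contains the limit $x_0$ of each of its points, so it carries no functions of negative weight. The functions pulled back from the affine variety $\Omega$ have weight zero, and therefore Poisson commute. Together with the components of the moment map they generate $\mathbb C[T^*\Omega]$. Hence $\Psi$ is Poisson.

The Hamiltonian vector field of $f\in\mathbb C[\Omega]$ is complete on $X^\circ$. Indeed, $t\in\mathbb G_m$ carries its flow for time $\tau$ from $x$ to its flow for time $t^\ell\tau$ from $t\cdot x$, and the latter exists for small $t$. The flow is algebraic, because the vector field lowers weights and so is locally nilpotent on $\mathbb C[X^\circ]$.

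These commuting flows define an action of the vector bundle $T^*\Omega$ on $X^\circ$ over $\Omega$, which $\Psi$ intertwines with translation. Therefore
$$X^\circ\cong T^*\Omega\times_\Omega\bigl(X^\circ\cap\mu^{-1}(0)\bigr).$$
Let $X_0$ be the fibre of $X^\circ\cap\mu^{-1}(0)$ over $[v]\in\Omega$. The stabilizer of $[v]$ is generated by the $s_u$ with $u\perp v$, so it acts trivially on $X_0$ by Lemma 4.4(2). Hence $X^\circ\cong T^*\Omega\times X_0$. This is a symplectic product, since local functions on $X_0$ are invariant under $G$ and under the flows.

*Step 2: the boundary.* Locally on $X$, lift $\Phi$ to a nowhere vanishing vector-valued function $v$. By Lemma 4.5, $\mu=v\wedge w$ with $w$ regular. Up to a constant, the pullback of the Liouville form of $T^*\Omega$ is
$$\lambda=(w,dv)-\tfrac12(v,w)\,d\log(v,v).$$
Where $(v,v)=0$, the element $v\wedge w$ is nilpotent by Lemma 4.5, and this forces $(v,w)=0$. The logarithmic form has only simple poles, so $\lambda$ is regular on $X$.

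It follows that the projection of $TX^\circ$ onto its first summand, which is $\omega^{-1}\Psi^*\omega_{T^*\Omega}$, extends to an idempotent endomorphism of $TX$. Its image and kernel are integrable subbundles. So every point of $X$ has an analytic neighbourhood $B'\times B''$ compatible with the splitting. The map $\Phi$ is constant along $B''$. Hence $X^\circ$ meets this neighbourhood in $B'_\circ\times B''$, with $B'_\circ\subset B'$ open, dense and connected.

*Step 3: functions.* On $B'_\circ\times B''$, a function $a\in\mathbb C[X_0]$ depends only on the second variable. So it extends to $X$.

Write $f\in\mathbb C[Y]$ as $\sum b_i\otimes a_i$, with $b_i\in\mathbb C[T^*\Omega]$ and linearly independent $a_i\in\mathbb C[X_0]$. The $a_i$ remain independent on $B''$. So each $b_i$ is a linear combination of finitely many functions $f(\,\cdot\,,p)$ with $p\in B''$, and it too extends to $X$. Therefore
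$$\mathbb C[Y]=R\otimes\mathbb C[X_0],\qquad R=\mathbb C[T^*\Omega]\cap\mathbb C[Y].$$
Put $Y'=\operatorname{Spec}R$ and $Y_0=\operatorname{Spec}\mathbb C[X_0]$. Since $X^\circ\to Y$ is birational, so is $T^*\Omega\to Y'$. ∎

*Proof of Theorem 1.1.* If some finite subgroup is not small, then $G$ contains a reflection of $X$ by Criterion 2.1. Theorem 3.1 and Propositions 4.3, 4.6 and 4.7 put us in case (a), (b) or (c).

Conversely, in these cases $Y'$ is equivariantly birational to $T^*Z$, with $Z=\mathbb P^{n-1}$, $Q$ or $\mathbb P^{2n}$ respectively. An element $s$ of finite order from row 1 or 2 fixes a divisor in $Z$. So it has a fixed component $F$ of codimension two in $T^*Z$. By Theorem 3.1, $F$ meets every non-empty $G$-stable open set. Hence $s$ is a reflection of $X$, and $\langle s\rangle$ is not small. ∎

## 5. Quotients with a symplectic resolution

We keep a symplectic resolution $X\to Y$, but let $H$ again be any connected reductive group acting faithfully. The groups $G'$ and $G$ are as in §2.2.

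**Theorem 5.1.** *Suppose that $Y/\Gamma$ has a symplectic resolution and that $G'$ acts non-trivially on $\Lambda$. If the image $\bar\Gamma$ of $\Gamma$ in $G$ is non-trivial, then up to conjugacy either $G=PGL_n$ and $\bar\Gamma=T[m]$, or $G=SO_{2n+1}$ and $\bar\Gamma$ is $\langle s_u\rangle$ or $\Delta$.*

The proof reduces to a flag variety.

**Lemma 5.2.** *Under these hypotheses there is a proper parabolic subgroup $P\subset G$ with the following property. For every $p\in G/P$, the group $\bar\Gamma_p$ is generated by pseudo-reflections of $T_p=T_p(G/P)$, and $(T_p\oplus T_p^*)/\bar\Gamma_p$ has a symplectic resolution.*

*Proof.* Embed $\Lambda$ equivariantly in a projective space $\mathbb P(V)$ that it spans. Let $V_{\max}$ be the top weight space of a strictly dominant cocharacter of $G'$. Its weight is positive. Taking limits shows that $\Lambda\cap\mathbb P(V_{\max})$ is non-empty. This set contains a point fixed by a Borel subgroup of $H$, and that point is not fixed by $G'$. Its $H$-orbit is a flag variety $G/P\times Z'$ with $P\ne G$.

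A flag variety carries no non-zero $2$-forms, so this orbit is isotropic. At $z=(p,z')$ we obtain a $\Gamma_z$-stable symplectic decomposition
$$T_zX=(T_p\oplus T_p^*)\oplus(T_{z'}Z'\oplus T_{z'}^*Z')\oplus V'.$$
A reflection at $z$ moves exactly one of the three summands. If it does not move the first, its image in $G$ is trivial. If it moves the first, it is a pseudo-reflection of $T_p$ and acts trivially on all of $Z'$.

Every element of $\Gamma$ has a fixed point on $Z'$. So Lemma 2.2 shows that $\bar\Gamma_p$ is generated by the images of reflections that move the first summand at some point over $p$. These reflections fix every point over $p$. Thus $\Gamma_z\to\bar\Gamma_p$ is surjective.

Since $\Gamma_z$ is generated by reflections, $(T_p\oplus T_p^*)/\bar\Gamma_p$ is a direct factor of $T_zX/\Gamma_z$. It has a symplectic resolution by Lemma 2.2 and [Ka, Theorem 1.6]. ∎

*Proof of Theorem 5.1.* Every element of $\bar\Gamma$ has a fixed point on $G/P$. So $\bar\Gamma$ is generated by reflections of $T^*(G/P)$, and we apply Theorem 3.1 to this variety. Lemma 2.3 excludes rows 3 and 4.

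In row 1, the nilradical $\mathfrak p^\perp$ consists of matrices of rank at most one, so $G/P$ is $\mathbb P^{n-1}$ or its dual. In row 2, Lemma 4.4 gives a $P$-stable, hence isotropic, line $[v]$ with $\mathfrak p^\perp\subset v\wedge\mathbb C^N$. Nilpotence gives $\mathfrak p^\perp\subset v\wedge v^\perp$, so $G/P=Q$.

*The case of $\mathbb P^{n-1}$.* The dual case is symmetric. Let $W\subset GL_n$ be generated by the pseudo-reflections whose classes lie in $\bar\Gamma$. It is finite and maps onto $\bar\Gamma$.

Suppose that $w\in W$ and $wv=\zeta v$ with $v\neq0$. By Lemma 5.2, $w$ is a scalar times a product of pseudo-reflections in $W$ that fix $v$. The scalar must be $\zeta$. Thus every eigenvalue of every element of $W$ is a scalar in $W$.

For each degree $d$ of $W$, a primitive $d$-th root of unity occurs as an eigenvalue [Sp, Theorem 3.4]. The order of a scalar in $W$ divides every degree. So all the degrees are equal, say to $m>1$. By the tables of [ST], the irreducible factors of $W$ then have rank one or two.

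Suppose that there is a factor $W_1$ of rank two. Since $n\ge3$, we can choose a general non-zero $v$ in the sum of the other summands of $\mathbb C^n$. Then $\bar\Gamma_{[v]}\cong W_v=W_1$. By Lemma 5.2 and [Ka, Theorem 1.6], $T^*\mathbb C^2/W_1$ has a symplectic resolution. But none of the groups in Bellamy's list in §2.1 has equal degrees. Hence $W$ is a product of $n$ cyclic groups of order $m$, and $\bar\Gamma=T[m]$.

*The case of $Q$.* Let $W\subset O_N$ be generated by the $r_u$ with $s_u\in\bar\Gamma$. It is finite and maps onto $\bar\Gamma\subset O_N/\{\pm1\}=SO_N$.

Suppose that $w\in W$ has an isotropic eigenvector $v$ with eigenvalue $\zeta$. By Lemma 5.2, $w$ is, up to sign, a product of generators $r_u$ with $u\perp v$. So $\zeta=\pm1$, and the scalar $\zeta$ lies in $W$.

An eigenvector whose eigenvalue differs from $\pm1$ is isotropic. Hence $w^2=1$ for all $w\in W$, and $W$ is generated by $r_{u_1},\dots,r_{u_k}$ with the $u_i$ mutually orthogonal. If $k=1$, then $\bar\Gamma=\langle s_{u_1}\rangle$. If $k\ge2$, then $r_{u_1}r_{u_2}$ has an isotropic eigenvector with eigenvalue $-1$. So $-1\in W$, which gives $k=N$ and $\bar\Gamma=\Delta$. ∎

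*Proof of Theorem 1.2.* Suppose that $Y/\Gamma$ has a symplectic resolution. By Lemmas 2.2 and 2.4, $G$ has no fixed point on $X$. So Theorem 5.1 applies and gives the list of groups.

Every element of $\Gamma$ fixes a point of a closed orbit in $\Lambda$, so $\Gamma$ contains a reflection by Lemma 2.2. Hence Proposition 4.3, 4.6 or 4.7 applies. In the situation of Proposition 4.7, $s_u$ fixes $[u]\in\Omega$ and acts by $-1$ on its tangent space. It is not a reflection at the corresponding points of $X$, so Lemma 2.2 excludes $\Gamma=\langle s_u\rangle$. This leaves cases 1–3.

For the converse, we show that $X/\Gamma$ is locally a product of Kleinian singularities of type $\mathsf A$ and a smooth factor.

In case 1, take $X=T^*\mathbb P^{n-1}\times X_e$, with $X_e$ as in Lemma 4.2. On each standard chart of $\mathbb P^{n-1}$, the group $T[m]$ multiplies the coordinates independently by $m$-th roots of unity. This gives the required local form.

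In case 2, take $X=T^*Q\times X_e$. The fixed locus of $s_u$ in $Q$ is the smooth divisor $Q\cap\mathbb P(u^\perp)$, so $X/\Gamma$ has only transversal $\mathsf A_1$ singularities.

In case 3, the $\mathbb G_m$-action lets us restrict to points $x\in\Lambda$. Let $e_1,\dots,e_N$ be the orthonormal basis defining $\Delta$. An element of $\Delta_x$ preserves $[v_x]$, so it has the same sign on all coordinates where $v_x$ is non-zero. It is therefore a product of elements $s_{e_i}$ with $e_i\perp v_x$. By Lemma 4.4, these are reflections at $x$. They are distinct commuting involutions, so the planes that they move are mutually orthogonal. Thus $X/\Delta$ is locally a product of $\mathsf A_1$ singularities and a smooth factor.

In all three cases, different Kleinian factors at a point belong to different irreducible components of the singular locus. Blowing up such components one at a time, and repeating, replaces each factor by its minimal resolution. This gives a projective symplectic resolution of $X/\Gamma$, and hence of $Y/\Gamma$. ∎

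## References

[Bea] A. Beauville, *Symplectic singularities*, Invent. Math. 139 (2000).

[Bel] G. Bellamy, *On singular Calogero–Moser spaces*, Bull. Lond. Math. Soc. 41 (2009).

[BFS] G. Bellamy, M. Feigin and P. Shlykov, *Finite group actions on the non-minimal nilpotent orbit closures in type A*, arXiv:2610.37396.

[BS] G. Bellamy and T. Schedler, *On symplectic resolutions and factoriality of Hamiltonian reductions*, Math. Ann. 375 (2019).

[BST] G. Bellamy, J. Schmitt and U. Thiel, *Towards the classification of symplectic linear quotient singularities admitting a symplectic resolution*, Math. Z. 300 (2022).

[BGMM] V. Bertini, A. Grossi, M. Mauri and E. Mazzon, *Terminalizations of quotients of compact hyperkähler manifolds by induced symplectic automorphisms*, arXiv:2401.13632.

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

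[BK] R. Brylinski and B. Kostant, *Nilpotent orbits, normality, and Hamiltonian group actions*, J. Amer. Math. Soc. 7 (1994).

[Co] A. M. Cohen, *Finite quaternionic reflection groups*, J. Algebra 64 (1980).

[Fu] B. Fu, *Symplectic resolutions for quotient singularities*, arXiv:math/0206288.

[GK] V. Ginzburg and D. Kaledin, *Poisson deformations of symplectic quotient singularities*, Adv. Math. 186 (2004).

[Ka] D. Kaledin, *On crepant resolutions of symplectic quotient singularities*, Selecta Math. 9 (2003). Numbering as in arXiv:math/9903157.

[KP] H. Kraft and C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979); *On the geometry of conjugacy classes in classical groups*, Comment. Math. Helv. 57 (1982).

[Na1] Y. Namikawa, *A note on symplectic singularities*, arXiv:math/0101028.

[Na2] Y. Namikawa, *Flops and Poisson deformations of symplectic varieties*, Publ. Res. Inst. Math. Sci. 44 (2008).

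[ST] G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954).

[Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[Ve] M. Verbitsky, *Holomorphic symplectic geometry and orbifold singularities*, Asian J. Math. 4 (2000).
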